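# Periodic Stripes and Phase Separation in the Two–dimensional Falicov–Kimball Model at Densities between 1/4 and 1/3

Claude

*Autonomous unpublished manuscript*

We study the strongly coupled Falicov–Kimball model on the square lattice, in a uniform magnetic flux $\phi$ with $\cos\phi>0$, at ion densities between $1/4$ and $1/3$. Above a coupling which does not depend on the density, the ground states consist of parallel lines of ions. The spacing of the lines is analysed to all orders in $U^{-1}$. To each fraction we attach an explicit binomial sum. Its sign decides whether a crystal of that density appears between its two Farey parents, or whether the parents coexist. At zero flux both alternatives occur infinitely often. In particular there is phase separation between the densities $2/7$ and $9/31$, which disproves the Farey tree conjecture of Watson and Lemański. For all but countably many fluxes the criterion settles every rational density in the interval, and phase separation occupies an open dense set of densities.

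# 1 Introduction

In the Falicov–Kimball model, spinless electrons move among classical ions and produce an effective interaction between them. At large coupling $U$ and half filling, this interaction has a convergent expansion in $U^{-1}$ [2, 10]. In one dimension Lemberger [10] showed that at each rational density, for $U$ large enough, the ions take the most homogeneous arrangement. The unit cell of a fraction is then the concatenation of the cells of its two parents in the Farey tree.

On the square lattice, the crystals of density $1/5$, $1/4$ and $1/3$ were established in [2, 8]. Gruber, Macris, Messager and Ueltschi [3] obtained the phase diagram in a uniform flux to order $U^{-3}$. For $\cos\phi>0$, their phases of density $1/4$ and $1/3$ are separated by an undetermined window of chemical potentials, of width $O(t^6/U^5)$. This window is the subject of the present paper.

The later results concern zero flux and other densities; see [4] for a review. Kennedy [9] proved that density $2/9$ is periodic and that the rest of $(1/5,1/4)$ phase separates. Haller [5] found phase separation in $(1/6,2/11)$. Haller and Kennedy [6] proved the Farey rule, for diagonal stripes, in $[1/3,2/5]$. They asked what happens in the remaining intervals, and how to distinguish periodicity from phase separation without lengthy calculations.

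For densities in $(1/4,1/3)$, Kennedy [8] showed, under some assumptions on the ground state, that the ions form parallel lines. Watson and Lemański [13] proposed on numerical grounds that the spacing of such lines follows the Farey tree. Watson [12] proved this for a classical repulsive lattice gas and conjectured it for the Falicov–Kimball model on all of $[1/4,1/2]$. To our knowledge the ground state had not been determined at any density inside $(1/4,1/3)$. We obtain the following.

i) *Stripes.* The line structure holds for all translation invariant ground states, for every flux with $\cos\phi>0$, and uniformly in the density (Theorem 3.1).

ii) *A criterion to all orders.* The spacing follows the Farey tree with some branches cut off. The cuts are located by the sign of a sum $\Delta(q/p)$, given in closed form. We also find the leading width of each phase and prove a Peierls condition (Theorem 3.3).

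iii) *Zero flux.* There are infinitely many periodic phases and infinitely many intervals of phase separation (Theorem 4.1). The conjecture of [12, 13] is therefore false.

iv) *Generic flux.* The classification is complete, and the intervals of phase separation are dense (Theorem 4.2).

As in [6, 10], the coupling required in ii)–iv) depends on the fraction or interval considered.

Several of our tools come from earlier work. The use of tilings is due to Watson [12], and a reduction from two dimensions to one was made, by a different method, in [6]. The induction along the Farey tree follows Lemberger [10] and the domain wall picture of Fisher and Szpilka [1].

Section 2 recalls the expansion. Section 3 constructs the phase diagram, and section 4 evaluates the criterion. Two technical proofs are given in the appendices.

# 2 The $U^{-1}$ expansion

## 2.1 Definition of the model

Let $n_x\in\{0,1\}$ be the occupation numbers of the ions. The hamiltonian of the fermions is

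$$H=-\sum_{x,y}t_{xy}\,a_x^+a_y+U\sum_x(2n_x-1)\big(a_x^+a_x-\tfrac12\big).$$

The hopping connects nearest neighbours, has modulus $t$, and carries a flux $\phi$ through each plaquette. We fix $\phi$ with $\cos\phi>0$. We take $U>4t$ and $|\mu_e|<U-4t$, so that the electron and ion densities add up to one. The symmetries of [3, §2.1] carry our results over to the neutral attractive model and to densities in $[2/3,3/4]$. Put

$$\varepsilon=\frac t{2U},\qquad \mu=\mu_i-\mu_e=2U\lambda,\qquad \Lambda_R=[-R,R]^2\cap\mathbb Z^2 .$$

A *state* $\nu$ is a translation invariant probability measure on $\{0,1\}^{\mathbb Z^2}$. Its density is $\rho=\nu(n_0)$. A periodic configuration is identified with the uniform measure on its translates.

We use the expansion [3, Eq. (2.15)]. In units of $2U$ and up to a constant, it gives the effective energy per site as $e(\nu)-\lambda\rho$, where

$$e(\nu)=\sum_{L\ge1}\varepsilon^{2L}\nu(f_L),\qquad f_L(n)=\frac1{2L}\sum_{\omega}\cos\big(\phi\,\mathcal A(\omega)\big)\,W_L\Big(\sum_{i=1}^{2L}n_{\omega_i}\Big).\tag{2.1}$$

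The sum is over closed walks of $2L$ steps from the origin, $\mathcal A(\omega)$ is the signed area, and

$$W_L(m)=(-1)^m\binom{2L-2}{m-1}.$$

Binomial coefficients vanish outside their usual range. In [3] the argument of $W_L$ counts empty sites, which is equivalent because $W_L(2L-m)=W_L(m)$.

The function $f_L$ depends only on $\Lambda_L$, satisfies $|f_L|\le64^L$, and is *symmetric*, that is, invariant under the rotations and reflections of the lattice. Pascal's rule gives

$$W_L(m+2)-2W_L(m+1)+W_L(m)=(-1)^m\binom{2L}{m+1}.\tag{2.2}$$

A *ground state at $\lambda$* minimizes $e-\lambda\rho$. A *ground state of density $\rho$* minimizes $e$ among the states of that density. Throughout, $\varepsilon$ is small. The positive constants $C,c$, and those in $O(\cdot)$, may depend on $\phi$ but never on $\varepsilon$ or on the state.

## 2.2 Expansion up to order 3

Let $N_r$ be the number per site of pairs of ions at distance $r$. Each bond with exactly one ion contributes $-1$ to the first term, so $\nu(f_1)=2N_1-4\rho$.

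In the second term an isolated ion contributes $4-8\cos\phi$. Call *circuit* a closed walk taken up to its starting point. By (2.2), each circuit of four steps through two non-adjacent ions adds $4\cos(\phi\mathcal A)$. There is one such circuit for distance $2$. There are four for distance $\sqrt2$, with areas $0,0,1,-1$. All other terms involve two adjacent ions. Hence

$$\nu(f_2)=(4-8\cos\phi)\rho+8(1+\cos\phi)N_{\sqrt2}+4N_2+O(N_1).$$

A *cross* is a site together with its four neighbours. Let $Q_\square$ and $Q_+$ denote $\frac12(k-1)(k-2)\ge0$, where $k$ is the number of ions in a given plaquette, respectively cross. Since this equals $\binom k2-k+1$,

$$\nu(Q_\square)=2N_1+N_{\sqrt2}-4\rho+1,\qquad \nu(Q_+)=2N_1+2N_{\sqrt2}+N_2-5\rho+1 .$$

Therefore

$$\varepsilon^2\nu(f_1)+\varepsilon^4\nu(f_2)=\lambda_0\rho+\text{const}+D(\nu),\tag{2.3}$$

where

$$\lambda_0=-4\varepsilon^2+24(1+\cos\phi)\varepsilon^4,\qquad D(\nu)=2\varepsilon^2N_1+\varepsilon^4\big[8\cos\phi\;\nu(Q_\square)+4\nu(Q_+)+O(N_1)\big].$$

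The value $2U\lambda_0$ is the boundary $\mu_3$ of [3, Eq. (3.11)].

We call a site $x$ *bad* if it violates one of the following rules.

- (R1) An ion at $x$ has no ion as a nearest neighbour.
- (R2) The plaquette with lower left corner $x$ is not empty.
- (R3) The cross centered at $x$ contains one or two ions.

Let $b(\nu)$ be the probability that the origin is bad. Since $\cos\phi>0$,

$$D(\nu)\ge c\,\varepsilon^4b(\nu),\qquad D(\nu)=0\ \text{ if }\ b(\nu)=0.\tag{2.4}$$

# 3 Phase diagram

## 3.1 Stripes

Let $Y$ be the set of sequences $\sigma\in\{0,1\}^{\mathbb Z}$ in which consecutive ones are at distance 3 or 4. Let $T$ be the shift, $(T\sigma)_i=\sigma_{i+1}$. We call $x_1+2x_2$ the *index* of the site $x$, and put $\hat\sigma_x=\sigma_{x_1+2x_2}$. The configurations $\hat\sigma$, with their rotations and reflections, are the *stripe configurations*. They have no bad site, because a plaquette covers four consecutive indices and a cross covers five.

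A shift invariant probability measure $\pi$ on $Y$ defines a state $\hat\pi$. Every state supported by stripe configurations is a mixture of rotations and reflections of such states.

**Theorem 3.1** *There exists $U_0(\phi)$ such that for $U>U_0$ and every $\rho\in[1/4,1/3]$, all ground states of density $\rho$ are supported by stripe configurations.*

For a function $g$ of the configuration, let $\operatorname{var}_Rg$ be the largest difference of its values on two configurations that agree on $\Lambda_R$. Put $\|g\|=\sup|g|+\sup_{R\ge0}2^R\operatorname{var}_Rg$. The following is proved in Appendices A and B.

**Proposition 3.2** *A state with $b(\nu)=0$ is supported by stripe configurations. There is an absolute constant $C$ such that, for every symmetric $g$ with finite norm and every state $\nu$,*

$$\nu(g)\ge\min_\pi\hat\pi(g)-C\|g\|\,b(\nu).$$

*Proof of Theorem 3.1.* Let $|\lambda-\lambda_0|\le\varepsilon^5$, and let $\chi$ be symmetric with $\|\chi\|\le\varepsilon^5$. The function

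$$g=\sum_{L\ge3}\varepsilon^{2L}f_L-(\lambda-\lambda_0)n_0-\chi$$

has norm $O(\varepsilon^5)$. By (2.3), (2.4) and the proposition,

$$e(\nu)-\lambda\rho(\nu)-\nu(\chi)\ \ge\ \min_\pi\big[e(\hat\pi)-\lambda\rho(\hat\pi)-\hat\pi(\chi)\big]+c\,\varepsilon^4b(\nu).\tag{3.1}$$

Taking $\chi=0$ shows that the ground states at these values of $\lambda$ are supported by stripes.

On $Y$, the spacings 3 and 4 have densities $4\rho-1$ and $1-3\rho$. The average of $f_L$ over a $12\times12$ square of translations is constant on each of the two equally spaced patterns. Hence $\hat\pi(f_L)$ differs from its value at density $1/4$ by at most $CL64^L(4\rho-1)$. It differs from its value at density $1/3$ by at most $CL64^L(1-3\rho)$. The ground states at $\lambda_0-\varepsilon^5$ and $\lambda_0+\varepsilon^5$ therefore have densities $1/4$ and $1/3$.

The minimal energy is a convex function of the density. So at each $\rho\in[1/4,1/3]$ it has a supporting line whose slope $\lambda$ satisfies $|\lambda-\lambda_0|\le\varepsilon^5$. The ground states of density $\rho$ are ground states at this $\lambda$. ∎

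## 3.2 The criterion

The *Farey intervals* are generated from $[1/4,1/3]$ by repeated splitting. An interval $I=[q_-/p_-,\,q_+/p_+]$ is split into two children at its *mediant*

$$\frac qp=\frac{q_-+q_+}{p_-+p_+}.$$

One always has $q_+p_--q_-p_+=1$, and no fraction with denominator less than $p$ lies in the interior of $I$. Each reduced fraction in $(1/4,1/3)$ is the mediant of exactly one Farey interval.

The most homogeneous sequence of density $\rho$ is $\sigma^\rho_i=\lfloor(i+1)\rho\rfloor-\lfloor i\rho\rfloor$. For rational $\rho$, let $\mathcal C(\rho)$ be the finite set of translates, rotations and reflections of $\hat\sigma^\rho$.

Given $q/p$, put $L=\lfloor p/2\rfloor$ and $w_i=\sigma_i^{q/p}$ for $1\le i\le p-2$. The ones of the word $w$ sit at $\lfloor kp/q\rfloor$, $1\le k<q$. In particular $w_{p-1-i}=w_i$. Define

$$\Delta(q/p)=\binom{p-1}{2m+1},\qquad m=\sum_{i\ \mathrm{even}}w_i,\qquad\text{if $p$ is odd,}\tag{3.2}$$

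$$\Delta(q/p)=\sum_{j,k=0}^{L-1}(-1)^{h_j+h_k}\cos\big((j-k)\phi\big)\binom p{q+h_j+h_k}-2\binom pq\qquad\text{if $p$ is even,}\tag{3.3}$$

where $h_j=\sum_{i=1}^{2j}(-1)^iw_i$. For odd $p$ we always have $\Delta>0$.

We say that $I$ is *admissible* if $\Delta>0$ at the mediant of every Farey interval which strictly contains $I$.

**Theorem 3.3** *Let $I$ be admissible, with mediant $q/p$, and let $\Delta=\Delta(q/p)$. There exists $U_0(I,\phi)$ such that the following holds for $U>U_0$.*

*a) If $\Delta>0$, the ground states of density $q/p$ are exactly the states supported by $\mathcal C(q/p)$. They are ground states for $\mu$ in an interval of length*

$$p\,\Delta\,\frac{t^{2L}}{(2U)^{2L-1}}\Big(1+O(t^2/U^2)\Big),$$

*and they are the only ones in the interior of this interval.*

*b) If $\Delta<0$, there is a value of $\mu$ at which the ground states are exactly the states supported by $\mathcal C(q_-/p_-)\cup\mathcal C(q_+/p_+)$. At every density in the interior of $I$ the ground states are mixtures of these two crystals, and no periodic configuration is a ground state.*

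*A Peierls condition holds in the interior of the interval of a), and at the value of $\mu$ in b). Namely, for each $R$ there is $\kappa>0$ such that every state has excess energy at least $\kappa\,\nu(\chi_R)$. Here $\chi_R$ is the indicator that the configuration on $\Lambda_R$ agrees with none of the listed ground state configurations.*

In case a) we call $q/p$ *stable*. In case b) we call $I$ a *coexistence interval*.

The idea of the proof is the following. Once the lower orders have forced the sequence to be a concatenation of two words $A$ and $B$, the energy is affine in the density below order $\varepsilon^{2L}$. At that order the two words either prefer to alternate or prefer to segregate, according to the sign of $\Delta$. In the rest of this section the constants may depend on $I$.

## 3.3 Words and blocks

We attach to each Farey interval a pair $(A,B)$ of words, the standard pair of [11, Ch. 2]. For $[1/4,1/3]$ it is $(0010,\,001)$. The lower child of an interval receives $(A,AB)$, and the upper child receives $(BA,B)$. Thus $A$ has length $p_-$ and $q_-$ ones, while $B$ has length $p_+$ and $q_+$ ones. We need two classical properties.

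- (W1) $A$ ends with $10$ and $B$ ends with $01$.
- (W2) $AB=w01$ and $BA=w10$. Every infinite concatenation of $A$'s and $B$'s begins with $w01$ if its first factor is $A$, and with $w10$ if its first factor is $B$.

For $[1/4,1/3]$ these hold with $w=00100$. They pass directly to the children, with $w$ replaced by $Aw$ for the lower child and by $Bw$ for the upper one.

This recursion produces the word $w$ of section 3.2. Indeed, the letters $\sigma^\rho_1,\dots,\sigma^\rho_{p-2}$ do not depend on $\rho$ in the interior of $I$. Letting $\rho$ tend to the endpoints shows that they form a word with periods $p_-$ and $p_+$. The word of the lower child thus begins with $w$ and has period $p_-$, so it equals $Aw$. The upper child is treated in the same way. It follows that $A^\infty$, $B^\infty$ and $(AB)^\infty$ are shifts of $\sigma^{q_-/p_-}$, $\sigma^{q_+/p_+}$ and $\sigma^{q/p}$.

Next we mark disjoint *$I$-blocks* in an arbitrary $\sigma\in Y$. For $I=[1/4,1/3]$, cut $\sigma$ in front of each occurrence of $001$. To pass to the lower child, merge each block $B$ with the block $A$ immediately preceding it, and discard the blocks $B$ which have no such predecessor. For the upper child, exchange the roles of $A$ and $B$. On a concatenation of the two words of $I$, this procedure recovers the given factors.

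Given $\pi$, we use the following notation.

- $d_I$ is the probability that the origin lies in no $I$-block.
- $x_X$ is the number per site of blocks $X$.
- $x_{XX'}$ is the number per site of blocks $X$ immediately followed by a block $X'$.

Counting successors and predecessors gives

$$x_X=\sum_{X'}x_{XX'}+O(d_I)=\sum_{X'}x_{X'X}+O(d_I),$$

and in particular $x_{AB}=x_{BA}+O(d_I)$. Counting sites and ions gives

$$x_A=q_+-p_+\rho+O(d_I),\qquad x_B=p_-\rho-q_-+O(d_I).\tag{3.4}$$

For the lower and upper children $J_-$ and $J_+$ we have exactly

$$d_{J_-}=d_I+p_+(x_B-x_{AB}),\qquad d_{J_+}=d_I+p_-(x_A-x_{BA}).\tag{3.5}$$

## 3.4 The first order which is not affine

Write $E_L=\hat\pi(f_L)$ for all $L\ge1$, and put $L_I=\lfloor p/2\rfloor$. Let $\ell^I_L(\rho)$ be the affine function of the density which agrees with $E_L$ on $A^\infty$ and on $B^\infty$.

**Lemma 3.4** *For every $\pi$,*

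$$E_L-\ell_L^I(\rho)=\begin{cases}O(d_I)&\text{if }L<L_I,\\ -\Delta\,x_{AB}+O(d_I)&\text{if }L=L_I,\end{cases}$$

*and for all $L$ one has $|E_L-\ell_L^I(\rho)|\le CL\,64^L(x_{AB}+d_I)$.*

*Proof.* In (2.1), translate each walk so that its smallest index is 0. A step changes the index by at most 2. Hence $E_L=\pi(\Phi_L)$, where $\Phi_L$ depends only on $\sigma_0,\dots,\sigma_{2L}$ and $|\Phi_L|\le64^L$. We attribute the term $\Phi_L(T^i\sigma)$ to the block containing $i$.

A block $X$ which is followed by copies of itself over the next $2L$ sites contributes as it does in $X^\infty$. The remaining sites have density at most $CL(x_{AB}+d_I)$. With (3.4), this proves the last assertion.

Now let $L\le L_I$, so that $2L\le p$. By (W2), the contribution of a block $X$ followed by sufficiently many blocks depends only on $X$ and on the next block $X'$. Call it $\Phi(X,X')$. The relations of section 3.3 give

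$$E_L-\ell^I_L(\rho)=-\Gamma x_{AB}+O(d_I),\qquad \Gamma=\Phi(A,A)+\Phi(B,B)-\Phi(A,B)-\Phi(B,A).$$

Let $X$ end at the position 0. By (W1) and (W2), the letters at the positions $-1,\dots,p$ are

$$\underbrace{10\ \text{ or }\ 01}_{X=A\text{ or }B}\quad w_1\cdots w_{p-2}\quad\underbrace{01\ \text{ or }\ 10}_{X'=A\text{ or }B}.$$

A walk whose indices are all at most $p-2$ does not see $X'$, and cancels in $\Gamma$. Only walks whose indices span at least $p-1$ remain. If $L<L_I$ there are none, so $\Gamma=0$.

Let $L=L_I$. A closed walk of $2L$ steps has a bounding rectangle whose width and height add up to at most $L$. Its indices therefore span $2L$ only if it goes straight up and down. They span $2L-1$ only if it consists of two monotone paths between the lower left and upper right corners of a rectangle of width 1 and height $L-1$. Each such circuit has $2L$ distinct starting points, which cancels the factor $1/2L$ in (2.1). It visits each of its two extreme sites once.

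*Odd $p$.* Here $2L=p-1$, and only the vertical circuit from index 0 to index $p-1$ remains. It visits each even position of $w$ twice. Its two ends are occupied when $X=B$ and when $X'=B$, respectively. By (2.2), $\Gamma$ is given by (3.2).

*Even $p$.* Here $2L=p$ and $q$ is odd. Since $w_{p-1-i}=w_i$, the word $w$ has $(q-1)/2$ ones at even positions and as many at odd positions.

There are two vertical circuits, from $-1$ to $p-1$ and from 0 to $p$. The ends of the first are occupied when $X=A$ and when $X'=B$. The ends of the second are occupied when $X=B$ and when $X'=A$. Each meets $q-1$ ions in between, counted with multiplicity. By (2.2), each contributes $-\binom pq$.

The other circuits join the indices 0 and $p-1$. Their ends are occupied when $X=B$ and when $X'=B$. The monotone path number $j$, with $0\le j\le L-1$, runs through the indices

$$0,\,2,\dots,2j,\ 2j+1,\,2j+3,\dots,p-1 .$$

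Between its ends it meets $(q-1)/2+h_j$ ions. Going out along path $j$ and back along path $k$ encloses the area $\pm(j-k)$. By (2.2), this circuit contributes the term $(j,k)$ of (3.3). Hence $\Gamma=\Delta$. ∎

## 3.5 Proof of Theorem 3.3

Put $E=e(\hat\pi)$, $\ell^I=\sum_L\varepsilon^{2L}\ell^I_L$, and

$$S_I=\sum_{L<L_I}\varepsilon^{2L}\big(E_L-\ell^I_L(\rho)\big).$$

*a) The lower orders.* We show by induction that, for admissible $I$ and small $\varepsilon$,

$$S_I\ge c\,\varepsilon^{2L_I-2}d_I.\tag{3.6}$$

For $[1/4,1/3]$ both sides vanish. Suppose that (3.6) holds for $I$ and that $\Delta>0$. Let $J=J_-$. The denominator of its mediant is at least $p+3$, so $L_J>L_I$.

Apply Lemma 3.4 to $(AB)^\infty$, for which $d_I=0$ and $x_{AB}=x_B=x_A$. It gives $\ell^{J_\pm}_L=\ell^I_L$ for $L<L_I$, and

$$\ell^{J_-}_{L_I}=\ell^I_{L_I}-\Delta\,(p_-\rho-q_-),\qquad \ell^{J_+}_{L_I}=\ell^I_{L_I}-\Delta\,(q_+-p_+\rho).\tag{3.7}$$

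By (3.4) and the lemma, $E_{L_I}-\ell^J_{L_I}=\Delta(x_B-x_{AB})+O(d_I)$. For $L_I<L<L_J$, the lemma applied to $J$ gives $E_L-\ell^J_L=O(d_J)$. Thus

$$S_J\ge\big(c\,\varepsilon^{2L_I-2}-C\varepsilon^{2L_I}\big)d_I+\Delta\,\varepsilon^{2L_I}(x_B-x_{AB})-C\varepsilon^{2L_I+2}d_J .$$

By (3.5) this is at least $c'\varepsilon^{2L_I}d_J$, which proves (3.6) for $J_-$. The argument for $J_+$ is the same, with $x_A-x_{BA}$ in place of $x_B-x_{AB}$.

Adding the orders $L\ge L_I$ by means of Lemma 3.4, we obtain for every admissible $I$

$$E-\ell^I(\rho)\ \ge\ c\,\varepsilon^{2L_I-2}d_I-(\Delta+C\varepsilon^2)\,\varepsilon^{2L_I}x_{AB}.\tag{3.8}$$

The slope $\lambda_I$ of $\ell^I$ is $\lambda_0+O(\varepsilon^6)$. So (3.1) applies at all the values of $\lambda$ used below, and it suffices to minimize over $\pi$.

*b) The case $\Delta<0$.* By (3.8),

$$E-\ell^I(\rho)\ge c\,\varepsilon^{2L_I}(d_I+x_{AB}).$$

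The right side vanishes only for mixtures of $A^\infty$ and $B^\infty$, and for these the left side vanishes too. They are therefore the minimizers at $\lambda=\lambda_I$. Their densities cover $I$, which proves b).

*c) The case $\Delta>0$.* Both children are admissible. Apply (3.8) to $J_-$. By (3.4) for $J_-$, its first block has density $q-p\rho+O(d_{J_-})$, and this bounds the pair density in (3.8). For $J_+$ we use the second block, of density $p\rho-q+O(d_{J_+})$.

Let $E_*$ be the energy of $(AB)^\infty$. Both $\ell^{J_-}$ and $\ell^{J_+}$ take the value $E_*$ at $q/p$. We obtain, for every $\pi$,

$$E-E_*-\lambda_\pm\Big(\rho-\frac qp\Big)\ge c\,\varepsilon^{2L_{J_\pm}-2}\,d_{J_\pm},\qquad \lambda_\pm=\lambda_{J_\pm}+O(\varepsilon^{2L_I+2}).\tag{3.9}$$

By (3.7),

$$\lambda_{J_+}-\lambda_{J_-}=p\,\Delta\,\varepsilon^{2L_I}+O(\varepsilon^{2L_I+2}),$$

so $\lambda_-<\lambda_+$. For $\lambda$ strictly between them, a convex combination of the two inequalities (3.9) bounds the excess energy below by a positive multiple of $d_{J_-}+d_{J_+}$. By (3.5) this sum controls $d_I$, $x_{AA}$ and $x_{BB}$. It vanishes only for $(AB)^\infty$, which is thus the unique minimizer.

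Outside $[\lambda_{J_-},\lambda_{J_+}]$, one of $A^\infty$ and $B^\infty$ has lower energy than $(AB)^\infty$. This gives the length stated in a). The lower bound on the excess energy extends to the whole interior of the stability interval, by a convex combination with the endpoints.

*d) The Peierls condition.* The probability $\hat\pi(\chi_R)$ is at most $C_R(d_I+x_{AB})$ when $\Delta<0$, and at most $C_R(d_{J_-}+d_{J_+})$ when $\Delta>0$. For small $\kappa>0$, the choice $\chi=\kappa\chi_R$ therefore does not change the minimum on the right side of (3.1). That inequality is then the Peierls condition. ∎

# 4 Dependence on the flux

Let $p$ be even and $L=p/2$. The symmetry of $w$ implies $h_0=h_{L-1}=0$ and $h_{L-1-j}=h_j$. Consequently the numbers

$$K_h=\sum_{j:\,h_j=h}e^{i\phi\,(j-(L-1)/2)}$$

are real. With $\beta_h=\binom p{q+h}\big/\binom pq$, formula (3.3) becomes

$$\tilde\Delta:=\Delta\Big/\binom pq=\sum_{h,h'}(-1)^{h+h'}K_hK_{h'}\,\beta_{h+h'}-2.\tag{4.1}$$

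## 4.1 Zero flux

**Theorem 4.1** *Let $\phi=0$.*

*a) The following densities are stable: $k/(4k-1)$ and $k/(3k+1)$ for all $k\ge2$; $(4u+1)/(12u+5)$ for all $u\ge1$; $7/24$ and $9/31$.*

*b) The following are coexistence intervals:*

$$\Big[\frac27,\ \frac9{31}\Big]\qquad\text{and}\qquad\Big[\frac{2u}{6u+1},\ \frac{4u+1}{12u+5}\Big]\quad\text{for all }u\ge4 .$$

*Proof.* At zero flux $K_h$ is the number of $j$ with $h_j=h$. In the three cases with even $p$ that we need, the ones of $w$ fall into successive pairs $(i,i+3)$. A pair with $i$ odd produces one $j$ with $h_j=-1$. A pair with $i$ even produces two $j$ with $h_j=1$. All other $h_j$ vanish. Thus

$$\tilde\Delta=K_1^2\beta_2-2K_0K_1\beta_1+\big(K_0^2+2K_1K_{-1}-2\big)-2K_0K_{-1}\beta_{-1}+K_{-1}^2\beta_{-2}.$$

*The branch towards $1/4$.* The successive mediants are $k/(4k-1)$. Their denominators are odd, so all are stable, whatever the flux.

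*The branch towards $1/3$.* The successive mediants are $k/(3k+1)$. Those with even denominator are $(2u+1)/(6u+4)$, $u\ge1$. The ones of $w$ then sit at $3,6,\dots,6u$, so

$$(K_{-1},K_0,K_1)=(u,\ 2u+2,\ 0).$$

Since $\beta_{-1}=(2u+1)/(4u+4)<1/2$, we get $\tilde\Delta>(2u+2)(u+2)-2>0$. All these fractions are stable.

*The side branches.* The interval $[\frac{2u}{6u+1},\frac{2u+1}{6u+4}]$ is now known to be admissible. Its mediant $\frac{4u+1}{12u+5}$ has odd denominator and is stable. So $[\frac{2u}{6u+1},\frac{4u+1}{12u+5}]$ is admissible, with mediant $\frac{6u+1}{18u+6}$.

For this mediant, the $k$-th one of $w$ sits at $3k$ if $k\le2u$, at $3k+1$ if $2u<k\le4u$, and at $3k+2$ if $4u<k\le6u$. Hence $(K_{-1},K_0,K_1)=(2u,\ 5u+3,\ 2u)$. Moreover

$$\beta_1=\frac{12u+5}{6u+2},\quad \beta_2=\frac{24u+10}{6u+3},\quad \beta_{-1}=\frac{6u+1}{12u+6},\quad \beta_{-2}=\frac{u(6u+1)}{(2u+1)(12u+7)}.$$

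Substitution gives

$$\tilde\Delta=4u+7-\frac{10u^2+6u}{3u+1}-\frac{35u^2}{12u+7}=\frac{-81u^3+207u^2+217u+49}{(3u+1)(12u+7)}.$$

This is positive for $u=1,2,3$ and negative for all $u\ge4$, which gives the infinite family in b).

*The interval $[2/7,9/31]$.* The case $u=1$ shows that $7/24$ is stable. The mediant $9/31$ of $[2/7,7/24]$ has odd denominator and is stable too. So $[2/7,9/31]$ is admissible, with mediant $11/38$. The ones of $w$ form the pairs

$$(3,6),\quad(10,13),\quad(17,20),\quad(24,27),\quad(31,34).$$

Hence $(K_{-1},K_0,K_1)=(3,12,4)$, and

$$\tilde\Delta=16\cdot\frac92-96\cdot\frac94+166-72\cdot\frac{11}{28}+9\cdot\frac{55}{406}=-\frac{2057}{406}<0 .\qquad∎$$

In particular, for all large $U$ no periodic configuration of density $11/38$ is a ground state, contrary to the conjecture of [12, 13]. The effect appears at order $t^{38}/U^{37}$.

## 4.2 Generic flux

**Theorem 4.2** *Suppose that $\cos\phi>0$ and that $e^{i\phi}$ is transcendental.*

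*a) Every fraction in $(1/4,1/3)$ either is stable or lies in the interior of exactly one coexistence interval. Infinitely many fractions are stable.*

*b) Every stable fraction with odd denominator is the common endpoint of two coexistence intervals. The density $1/3$ is also the endpoint of one.*

*c) The interiors of the coexistence intervals form an open dense subset of $[1/4,1/3]$.*

The hypothesis of transcendence excludes only countably many fluxes. By Lindemann's theorem it holds, for instance, for every non-zero rational $\phi$.

*Proof.* a) For even $p$, the sum (3.3) is a Laurent polynomial in $z=e^{i\phi}$ with integer coefficients. The coefficient of $z^{L-1}$ is $\binom pq\neq0$, because $h_0=h_{L-1}=0$. So $\Delta$ never vanishes.

Descend the Farey tree towards a given fraction. Either all the values of $\Delta$ met are positive, and the fraction is stable, or the first negative value defines the coexistence interval containing it. The fractions $k/(4k-1)$ are stable, as noted above.

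b) Let $q_0/p_0$ be stable with $p_0$ odd, or let it be $1/3$. Consider the decreasing chain of Farey intervals which have this endpoint and lie on a given side of it. The first interval of the chain is admissible. It suffices to show that some mediant in the chain has $\Delta<0$, since the first such mediant defines the required interval.

The denominators $p$ of the mediants form an arithmetic progression of difference $p_0$. Every second one is even, and for these $L=p/2$ again runs through a progression of difference $p_0$.

By section 3.3, the corresponding words $w$ are initial segments of a single sequence of period $p_0$. Since $p_0$ is odd, $(-1)^iw_i$ sums to zero over any $2p_0$ consecutive positions. Hence $h_j$ has period $p_0$ in $j$, and only a fixed finite set of values $h$ occurs.

Each $K_h$ is then a finite sum of geometric sums with ratio $z^{p_0}\ne1$. Therefore

$$K_h=a_h\cos(L\phi/2)+a'_h\sin(L\phi/2),$$

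with real coefficients which do not depend on $L$ along the progression. Furthermore $\beta_h\to r^h$ as $L\to\infty$, where $r=(p_0-q_0)/q_0$. From (4.1),

$$\tilde\Delta=\big(a\cos(L\phi/2)+a'\sin(L\phi/2)\big)^2-2+o(1),$$

with $a=\sum_h(-r)^ha_h$ and $a'=\sum_h(-r)^ha'_h$.

The number $\phi/\pi$ is irrational, so $L\phi/2$ is dense modulo $\pi$ along the progression. The bracket thus comes arbitrarily close to zero for arbitrarily large $L$, and $\liminf\tilde\Delta=-2$.

c) By a) and b), every fraction with odd denominator belongs to a closed coexistence interval. These fractions are dense. ∎

# 5 Conclusion

Between the densities $1/4$ and $1/3$, the strong coupling phase diagram is a Farey tree from which branches are removed by the sign of (3.3).

The difference from the chain, and from the diagonal stripes of [6], is geometric. There, all shortest paths between two given lines meet the same number of ions. For lines of slope $1/2$ at odd separation, a shortest path must change column once, and the number of ions it meets depends on where it does so. The resulting amplitudes can almost cancel, and the negative term in (3.3) then prevails. A magnetic flux supplies a second source of cancellation. For example, the crystals $k/(3k+1)$ accumulate at density $1/3$ when $\phi=0$, whereas for generic flux that density is reached through a first order transition.

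Two questions remain open. First, we have not excluded $\Delta(q/p)=0$ at the exceptional fluxes, which include $\phi=0$, and Theorem 3.3 is silent on a branch where this happens. For any given fraction at zero flux, the question is a finite computation with integers. Second, our theorems show that the numbers of phases and of coexistence intervals grow without bound as $U\to\infty$. They do not decide whether these numbers are infinite at a fixed $U$.

# A Geometry of the ground states at order 3

Let $e_0,\dots,e_7$ be the vectors $(\pm2,\pm1)$ and $(\pm1,\pm2)$, in counterclockwise order and numbered modulo 8. An ion at $x$ has the *link* $e_i$ if $x+e_i$ is an ion.

A *rhombus* is a set of four ions $x$, $x+e_i$, $x+e_{i+1}$, $x+e_i+e_{i+1}$. It has two acute corners, whose sides are one step apart in the cyclic order. It has two obtuse corners, whose sides are three steps apart. Every lattice point inside a rhombus is a nearest neighbour of one of its vertices, and so is empty under (R1).

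A *junction* is an ion at which at least five rhombi have an acute corner. A *defect* is a site which is a junction or lies within distance 10 of a bad site. Let $\delta(\nu)$ be the probability that the origin is a defect.

**Lemma A.1** *a) $\delta(\nu)\le C\,b(\nu)$ for every state.*

*b) There is an absolute constant $\gamma$ such that, for every $R\ge1$, a configuration with no defect in $\Lambda_{\gamma R}$ agrees on $\Lambda_R$ with a stripe configuration.*

The lemma implies the first assertion of Proposition 3.2, since the stripe configurations form a closed set.

*Proof. Local structure.* Away from bad sites the following two facts hold, together with their images under the lattice symmetries.

1. If $(0,1)$ and $(0,-1)$ are ions, so are $(\pm2,0)$. Indeed, (R3) at the origin makes $(0,0)$ and $(1,0)$ empty, and (R1) makes $(1,\pm1)$ empty. Then (R3) at $(1,0)$ forces an ion at $(2,0)$.

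2. If $(0,0)$ and $(1,1)$ are ions, so are $(2,-1)$ and $(-1,2)$. Indeed, (R3) at $(1,0)$ makes $(1,0)$, $(2,0)$ and $(1,-1)$ empty. Then (R2) forces an ion at $(2,-1)$.

Let the origin be an ion with no bad site within distance 10. By (R2), one of $(2,1)$, $(2,0)$, $(1,1)$ is an ion. By facts 1 and 2, the origin has a link in each case.

We claim that consecutive links are one or three steps apart and span a rhombus. By symmetry, consider the link $(2,1)$.

On its counterclockwise side, $(0,1)$ and $(1,1)$ are empty, so $(1,2)$ or $(0,2)$ is an ion.

- If $(1,2)$ is an ion, it is the next link, and fact 2 gives the fourth vertex $(3,3)$.
- If $(0,2)$ is an ion, then $(\pm1,2)$ are empty, and fact 1 gives the next link $(-2,1)$. The fourth vertex is $(0,2)$.

On its clockwise side, $(1,0)$ and $(2,0)$ are empty, so $(2,-1)$ or $(1,-1)$ is an ion.

- If $(2,-1)$ is an ion, it is the next link, and fact 1 gives the fourth vertex $(4,0)$.
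- If $(1,-1)$ is an ion, then $(2,-1)$ and $(1,-2)$ are empty, and fact 2 gives the next link $(-1,-2)$. The fourth vertex is $(1,-1)$.

This proves the claim. Conversely, the two sides of any rhombus with a corner at the origin are consecutive links, by (R1). Hence the numbers $\alpha$ and $\alpha'$ of acute and obtuse corners at the origin satisfy $\alpha+3\alpha'=8$. The possibilities are $(2,2)$, $(5,1)$ and $(8,0)$.

*a)* Put $\alpha=\alpha'=0$ at an empty site. Each rhombus has two corners of each kind, so translation invariance gives $\nu(\alpha-\alpha')=0$. Away from bad sites we have $\alpha-\alpha'\ge0$, and $\alpha-\alpha'\ge4$ at a junction. Near bad sites we still have $\alpha-\alpha'\ge-8$. The density of junctions is therefore $O(b(\nu))$, which proves a).

*b)* At an ion which is not a defect, the steps between consecutive links are $(1,3,1,3)$ or $(1,1,3,3)$ in cyclic order.

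In the first case the opposite of each link is also a link. In the second case we call the ion a *wall vertex*. Its link between the two acute corners is opposite to its link between the two obtuse corners, and these two links form its *axis*. A link which separates two acute corners at one end separates two obtuse corners at the other, and conversely. So the two neighbours of a wall vertex along its axis are wall vertices with the same axis. This continues as long as no defect is met.

Take $\gamma=10^5$. Start from an ion in $\Lambda_1$ and follow one of its links in both directions. Either the line continues for $100R$ steps each way, or it stops at a wall vertex in $\Lambda_{201R}$, whose axis we then follow instead. In both cases we obtain a row of ions $y+ke$, $|k|\le100R'$, with $y\in\Lambda_{R'}$ and $R\le R'\le201R$. By symmetry we may take $e=(2,-1)$, so that the row has constant index.

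At an ion of this row, the steps on a given side add up to 4. They are $(1,3)$ or $(3,1)$, because $(1,1,1,1)$ would make the ion a junction. So exactly one link $v$ points to that side. Its two rhombi show that the neighbouring ions of the row have the same link $v$.

The translate of the row by $v$ is therefore again a row of ions. The band between the two rows is a union of rhombi and contains no other ion. On the upper side $v$ is $(-1,2)$ or $(2,1)$, which raises the index by 3 or 4. The lower side is symmetric.

Repeat this $2R'$ times on each side. The centers of the rows stay in $\Lambda_{5R'}$, so the bands cover $\Lambda_R$. On $\Lambda_R$ the configuration is thus $\hat\sigma$ for some $\sigma\in Y$. ∎

# B Proof of the inequality in Proposition 3.2

Normalize $\|g\|=1$. Put $G(\sigma)=g(\hat\sigma)$ and $m=\min_\pi\pi(G)$. We call a function of sequences, or of configurations, *regular* if it is bounded by $C$ and its variation outside radius $R$ is at most $Ce^{-cR}$, with absolute constants. The function $G$ is regular.

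**A one-dimensional zero-potential.** There is a regular function $u$ on $Y$ such that

$$G+u\circ T-u\ge m.\tag{B.1}$$

This is the Mañé–Conze–Guivarc'h lemma (see [7]). We give the argument because we need uniform constants. Define

$$u(\sigma)=\sup_{N,\tau}\Big[\sum_{k=1}^N\big(m-G(T^{-k}\tau)\big)+\sum_{k\ge0}\big(G(T^k\sigma)-G(T^k\tau)\big)\Big],$$

where $N\ge0$, and $\tau\in Y$ agrees with $\sigma$ on $[0,\infty)$.

The choice $N=0$, $\tau=\sigma$ gives $u\ge0$. The second sum is bounded because $G$ is regular. The first sum is bounded above. Indeed, a bounded number of extra letters turns $\tau_{-N}\cdots\tau_{-1}$ into a period of a periodic sequence in $Y$, and the average of $G$ over that sequence is at least $m$.

Using $(N+1,T\tau)$ as a competitor for $T\sigma$ gives $u(T\sigma)\ge u(\sigma)+m-G(\sigma)$, which is (B.1).

Finally, let $\sigma'$ agree with $\sigma$ on $[-R,R]$, with $R\ge4$. Given $\tau$, let $\tau'$ equal $\tau$ at negative positions and $\sigma'$ elsewhere. Then $\tau'\in Y$, since $Y$ is defined by forbidding $11$, $101$ and $0000$. The first sums for $\tau$ and $\tau'$ differ by $O(e^{-cR})$. In the second sums, the terms with $k\le R/2$ differ by $O(e^{-cR})$ each, and the other terms are $O(e^{-ck})$. So $u$ is regular.

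Now replace $g$ by its average over the translations in $\Lambda_1$. Replace $G$ and $u$ by the corresponding averages over the shifts $T^{x_1+2x_2}$, $x\in\Lambda_1$. This preserves symmetry, regularity, all expectations and (B.1). The new $u$ is constant on the three shifts of $\sigma^{1/3}$. We subtract this constant.

**Extension to arbitrary sequences.** We define a map $P:\{0,1\}^{\mathbb Z}\to Y$. Given $\eta$, start at its last one in $[-3,0]$, or at 0 if there is none. From there place ones successively to the right and to the left. Use a step of 4 when $\eta$ reads $10001$ over that step, and a step of 3 otherwise.

The map $P$ is the identity on $Y$. For $R\ge3$, the restriction of $P\eta$ to $[-R,R]$ is determined by that of $\eta$ to $[-R-4,R+4]$. Hence $v=u\circ P$ is regular. Moreover $v(\eta)=0$ whenever $\eta$ does not contain $10001$.

**The two-dimensional zero-potential.** Let $\eta$ and $\zeta$ be the row and the column of $n$ through the origin. Put

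$$F(n)=g(n)-m+v(T\eta)-v(\eta)+v(T\zeta)-v(\zeta).$$

Then $F$ is regular, and $\nu(F)=\nu(g)-m$ for every state.

We claim that $F\ge0$ on stripe configurations. Each of them has the form $\sigma_{x_1\pm2x_2}$ or $\sigma_{x_2\pm2x_1}$ with $\sigma\in Y$, and $g(n)=G(\sigma)$ by symmetry.

Consider the first form, where $\eta=\sigma$. The column $\zeta$ does not contain $10001$. Indeed, two ones of $\sigma$ at distance 8 always have a one halfway between them, since $4+4$ is the only way to write 8 as a sum of 3's and 4's. The column terms therefore vanish, and $F\ge0$ by (B.1). The second form is handled by exchanging rows and columns.

For an arbitrary configuration, let $r$ be the distance from the origin to the nearest defect. Lemma A.1 b) and the regularity of $F$ give

$$F(n)\ge-Ce^{-cr}\ge-C\sum_{x\ \mathrm{defect}}e^{-c|x|}.$$

Taking the expectation and using Lemma A.1 a), we obtain

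$$\nu(g)-m\ge-C\,\delta(\nu)\ge-C'\,b(\nu).\qquad∎$$
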